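# Minimax Oracle Estimation under Regular and Irregular Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** With a fixed number of regressors, every estimator that has the oracle property has unbounded maximal risk relative to least squares. We determine when this conflict disappears. For Gaussian linear regression with arbitrary design, quadratic loss and candidate models, the oracle property is compatible with a risk that never exceeds that of least squares if and only if an effective rank of the excluded directions diverges. We identify the optimal exponent of the oracle failure probability and attain it for all candidate models with a single estimator. We then show that, under a growth condition on the number of candidates, any oracle estimator can be changed on an event of vanishing probability so that it dominates least squares at every parameter value. The growth condition is sharp.

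**Keywords:** oracle property; minimaxity; model selection; Stein estimation; effective rank; irregular designs.

**JEL classification:** C13, C44, C52.

## 1 Introduction

The oracle property of Fan and Li (2001) is a leading justification for penalized estimation. An estimator with this property finds the zero coefficients with probability tending to one and is as accurate as least squares on the true model. It holds for SCAD and the Adaptive Lasso (Fan and Peng, 2004; Zou, 2006). Quaini and Trojani (2022) obtain it for proximal estimators under singular and nearly-singular designs.

These results say nothing about parameters with small nonzero coefficients. Leeb and Pötscher (2008) show that, in fixed dimension, consistent detection of zeros forces the maximal risk to diverge relative to that of least squares; see also Yang (2005). One therefore appears to face a choice between oracle behavior and protection against the worst case.

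This paper shows when the choice can be avoided. We call an estimator *minimax* if its risk is at most that of least squares at every parameter value, in the finite sample at hand. We ask whether a minimax estimator can have the oracle property.

Our first contribution is a characterization that holds for every design. Let $r$ be the trace divided by the largest eigenvalue of the loss-weighted covariance matrix of the difference between least squares and the oracle estimator. A minimax estimator with the oracle property for sufficiently strong signals exists if and only if $r\to\infty$. Under prediction loss, $r$ is the rank of the design minus the dimension of the true model. Under coefficient loss, a single nearly-singular direction can keep $r$ bounded even when the number of zero coefficients diverges. We also find the optimal exponent of the probability that a minimax estimator differs from the oracle. It is the Chernoff exponent of the $C_p$ rule of Mallows (1973).

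Our second contribution removes the need for strong signals. We take any oracle estimator and rerun its selector once, after slightly inflating the residual. If the selected model is unchanged and passes some simple checks, we keep the estimate. Otherwise we use a Stein-type estimator. Under the conditions of Section 4, the result dominates least squares everywhere, and it agrees with the original estimator with probability tending to one where that estimator has the oracle property. For prediction loss, a design of rank $d$, and models of dimension at most a fixed fraction of $d$, it suffices that the logarithm of the number of candidates be $O(d^{3/2})$. This order cannot be improved.

The closest earlier work concerns Stein estimation. Positive-part estimators are minimax and can return one prespecified submodel (Baranchik, 1964; Sclove, Morris and Radhakrishnan, 1972). The ratio of trace to largest eigenvalue enters the minimaxity condition of Bock (1975). For a single candidate, our sufficiency result is essentially contained in this work. George (1986) constructs minimax estimators that shrink toward many subspaces by averaging, and Leung and Barron (2006) use Stein's identity to analyze mixtures of regressions. Zhou and Hwang (2005) and Maruyama (2014) obtain minimax estimators with exact zeros in orthogonal designs, but do not establish consistent selection. Our results combine exact selection over an arbitrary family of models with exact minimaxity, and give matching converses.

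Section 2 sets up the problem. Section 3 gives the characterization, and Section 4 treats existing oracle estimators. All proofs are in the Supplementary Material (SM).

## 2 Framework

### 2.1 Canonical form

Consider the model
$$Y=X\beta+\sigma\varepsilon,\qquad \varepsilon\sim N(0,I_n),$$
where $X$ is a deterministic $n\times p$ matrix of rank $d\ge1$. The scale $\sigma$ is known, except in Section 3.3. The loss is $(\hat\beta-\beta)'W(\hat\beta-\beta)$, where $W\succeq0$ has the same kernel as $X$. Prediction loss corresponds to $W=X'X$. Taking $W$ to be the projector onto $\operatorname{Range}(X')$ gives squared error for the Ridgeless estimand $X^+X\beta$.

Let the columns of $U$ be an orthonormal basis of $\operatorname{Range}(X)$, and put $T=U'X/\sigma$. Then
$$y:=U'Y/\sigma=\theta+z,\qquad \theta=T\beta\in\mathbb R^d,\qquad z\sim N(0,I_d).$$
The loss of $\delta=T\hat\beta$ is $\|\delta-\theta\|_A^2$, where $A=(T^+)'WT^+\succ0$ and $\|v\|_A^2=v'Av$. We write $R(\theta,\delta)$ for the risk. Least squares is $\delta=y$, and its constant risk $\operatorname{tr}A$ is the minimax value. Estimators may also use randomness that is independent of $y$, such as the least-squares residuals.

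The candidate models form a finite family $\{S_m:m\in\mathcal M\}$ of distinct proper subspaces of $\mathbb R^d$. In variable selection, $S_m$ is spanned by a subset of the columns of $T$. Zero restrictions on the Ridgeless estimand also define subspaces and are covered. Let $P_m$ be the Euclidean projector onto $S_m$, and let $N_m=I-P_m$. If $m$ is the true model, the oracle estimator is $P_my$.

### 2.2 Oracle property and effective rank

Define
$$B_m=N_mAN_m,\qquad q_m(y)=y'B_my,\qquad t_m=\operatorname{tr}B_m,\qquad b_m=\|B_m\|_{\rm op},\qquad r_m=t_m/b_m .$$
Thus $t_m$ is the risk saved by the oracle, and $r_m$ is the *effective rank* of the excluded directions. The subscript $0$ refers to the subspace $\{0\}$, so $t_0=\operatorname{tr}A$ and $b_0=\|A\|_{\rm op}$. In asymptotic statements, all of these objects may depend on $n$.

An estimator $\delta$ comes with a selected model $\hat m$. This is either an element of $\mathcal M$, in which case $\delta\in S_{\hat m}$, or the full model.

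**Definition 1 (Oracle property).** Let $m=m_n$ and $\Theta_n\subseteq S_m$. The pair $(\hat m,\delta)$ has the oracle property on $\Theta_n$ if, uniformly over $\theta\in\Theta_n$,

(a) $\Pr_\theta(\hat m=m)\to1$, and

(b) $\|\delta-P_my\|_A^2/t_m\to0$ in probability.

For fixed $p$ and a regular design, (b) says that the estimator differs from the oracle by $o_{\Pr}(n^{-1/2})$.

Selection requires the true parameter to be separated from false models. For $D<\infty$, let
$$\Theta_m(D)=\{\theta\in S_m:\ \operatorname{dist}(\theta,S_l)\ge D\text{ for all }l\in\mathcal M\text{ with }S_l\not\supseteq S_m\}.$$

**Example 1 (One nearly-singular direction).** Let $X'X/n=I_p-(1-\tau_n^{-1})vv'$ with $\tau_n\ge1$. Suppose the true model has $k$ variables and the unit vector $v$ is supported on the other $p-k$. For $W=I_p$, the nonzero eigenvalues of $B_m$ are proportional to $\tau_n,1,\dots,1$. Hence
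$$r_m=1+\frac{p-k-1}{\tau_n}.$$
For prediction loss, $r_m=p-k$. For the singular design $\tau_n=\infty$ and squared error for the Ridgeless estimand, $r_m=p-k-1$.

## 3 Oracle property and minimaxity

### 3.1 Characterization

For $0\le\lambda<1/(2b_m)$, let $\Lambda_m(\lambda)=-\frac12\log\det(I-2\lambda B_m)$, and define
$$I_m=\sup_{\lambda}\{2\lambda t_m-\Lambda_m(\lambda)\}.$$
This is the Chernoff exponent of the event $\{q_m(y)>2t_m\}$ under $\theta\in S_m$. On that event, unbiased risk estimation prefers the full model to model $m$. By SM Lemma A.1,
$$\tfrac12(1-\log2)\,r_m\le I_m\le\tfrac12 r_m. \tag{1}$$
The first inequality is an equality for prediction loss.

**Theorem 1 (Optimal oracle error under minimaxity).** *Fix $a\in(0,1/2]$. There is $c_a>0$, depending only on $a$, such that the following hold for every design, loss and family $\mathcal M$.*

(i) *There are a minimax estimator and $D<\infty$ such that, for all $m\in\mathcal M$,*
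$$\sup_{\theta\in\Theta_m(D)}\Pr_\theta(\hat m\ne m\text{ or }\delta\neq P_my)\le e^4\,e^{-I_m+ar_m}.$$

(ii) *For every minimax estimator, every $m\in\mathcal M$ and every $D<\infty$,*
$$\sup_{\theta\in\Theta_m(D)}\Pr_\theta\Big(\|\delta-P_my\|_A>\frac{a\sqrt{t_m}}{16}\Big)\ge c_a\,e^{-I_m-ar_m}.$$

Part (ii) applies even if the estimator is tailored to one model and the nonzero coefficients are arbitrarily large. Part (i) uses one estimator for all models, with no restriction on their number.

**Corollary 1 (Necessary and sufficient condition).** *Consider any sequence of designs, losses and families, and let $m_n\in\mathcal M_n$. Minimax estimators with the oracle property on $\Theta_{m_n}(D_n)$, for some finite $D_n$, exist if and only if $r_{m_n}\to\infty$.*

*One sequence of estimators and one sequence $D_n$ serve all such $(m_n)$, and they satisfy*
$$-\log\sup_{\theta\in\Theta_{m_n}(D_n)}\Pr_\theta(\delta\ne P_{m_n}y)=(1+o(1))\,I_{m_n}.$$
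*No sequence of minimax estimators has a larger exponent.*

Since $r_m\le p$, the condition always fails in fixed dimension, in agreement with Leeb and Pötscher (2008).

**Example 2 (Example 1, continued).** Under coefficient loss, a minimax oracle estimator exists if and only if $\tau_n=o(p-k)$. Under prediction loss, it exists if and only if $p-k\to\infty$. The latter condition also applies to the Ridgeless estimand in the singular design. Near singularity can therefore be an obstacle where exact singularity is not.

### 3.2 A minimax oracle estimator

Suppose here that $\mathcal M$ is nonempty and that $r_m\ge8$ for all $m$. Fix weights $w_m>0$, and put $\nu=a/16$. Define
$$c_m=(2-a)t_m-4b_m,\qquad h_m=\min\{1,c_m/q_m\},\qquad g_m=h_mN_my,\qquad s_m=h_mt_m .$$
Then $t_m\le c_m\le 2t_m$, and $y-g_m$ is a positive-part Stein estimator that shrinks toward $S_m$. Following the idea of George (1986), we first average these estimators:
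$$\pi_m=\frac{w_mh_m^{\nu r_m}}{\sum_lw_lh_l^{\nu r_l}},\qquad \bar g=\sum_m\pi_mg_m .$$
The average does not select a model. We therefore round it when one weight is close to one:
$$\rho_m=\frac{64\,t_0}{a\,s_m}\cdot\frac{1-\pi_m}{\pi_m},\qquad \chi_m=\min\{1,(2-\rho_m)_+\},$$
$$\delta=y-g,\qquad g=\bar g+\sum_m\chi_m(g_m-\bar g). \tag{2}$$
At most one $\chi_m$ is nonzero. If $q_m\le c_m$ and $\rho_m\le1$, then $\delta=P_my$, and we set $\hat m=m$. Otherwise $\hat m$ is the full model.

**Proposition 1 (Finite-sample properties).** *Estimator (2) satisfies $R(\theta,\delta)<t_0$ for every $\theta\in\mathbb R^d$. For $\theta\in S_m$,*
$$\Pr_\theta(\hat m\ne m)\le e^{-I_m+ar_m/2+2}+\frac{128\,t_0}{a\,t_m}\sum_{l\ne m}\frac{w_l}{w_m}\min\Big\{1,\frac{16\,t_l}{q_l(\theta)}\Big\}^{\nu r_l}. \tag{3}$$

**Remark 1 (Proximal form).** Estimator (2) equals $(I-G)y$ for a data-dependent symmetric matrix with $0\preceq G\preceq I$. It is thus a single proximal step in the sense of Quaini and Trojani (2022). The penalty is the adaptive convex function $\frac12\theta'G(I-G)^{-1}\theta$, read as a constraint on the eigenspace where $G=I$.

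### 3.3 Unknown variance

Let $\hat\sigma^2$ be the usual unbiased estimator of $\sigma^2$.

**Proposition 2 (Estimated scale).** *Let $a=1/2$ and $n-d\ge\max\{2d,1200\}$. Estimator (2), computed with $\hat\sigma$ in place of $\sigma$, has smaller risk than least squares for all $(\beta,\sigma)$. Moreover, along sequences with $n\ge3d$, the equivalence in Corollary 1 remains true when $\sigma$ is unknown.*

## 4 Minimax versions of existing oracle estimators

The separation required by (3) can be much larger than a good selector needs. We now show that minimaxity usually requires no additional signal strength.

### 4.1 Residual inflation

**Assumption 1.** There is a fixed $\gamma\in(0,1]$ such that $t_m\ge\gamma t_0$ for all $m\in\mathcal M$.

For prediction loss, this says that every candidate has dimension at most $(1-\gamma)d$.

Let $(\hat m,\delta^\circ)$ be any measurable procedure. Choose $K\ge2$ and a nonempty finite family $\mathcal N$ of subspaces with $t_l\ge\gamma t_0$. Put
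$$J=\log K+\frac{\log|\mathcal N|}{r_0},\qquad \eta=\frac{CJ}{t_0},\qquad F_m=I+\eta AN_m,$$
where $C$ is the constant in Theorem 2 below. Let $E$ be the event that $m=\hat m(y)$ belongs to $\mathcal M$ and
$$\hat m(F_my)=m,\qquad q_m(y)\le\tfrac32t_m,\qquad \|\delta^\circ-P_my\|_A\le\frac{\gamma\sqrt{t_0}}{50},\qquad \min_{l\in\mathcal N}q_l(y)\le Kt_0. \tag{4}$$
The first condition is the essential one. For prediction loss, it asks that the selected model survive multiplication of its residual $N_my$ by a factor slightly above one.

Off $E$ we use the multiple shrinkage estimator
$$\delta^f=y-\frac\gamma{24}\sum_{l\in\mathcal N}\tilde\pi_lu_lN_ly,\qquad u_l=\frac{t_0}{t_0+q_l},\qquad \tilde\pi_l=\frac{u_l^{\gamma r_0/8}}{\sum_{j\in\mathcal N}u_j^{\gamma r_0/8}} .$$
The final estimator is $\delta^*=\delta^\circ$ on $E$ and $\delta^*=\delta^f$ otherwise. Off $E$, it reports the full model.

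**Theorem 2 (Minimax modification).** *Under Assumption 1, there is $C=C(\gamma)$ such that the following hold whenever $r_0\ge20CJ$.*

(i) *$R(\theta,\delta^*)<t_0$ for every $\theta\in\mathbb R^d$.*

(ii) *If $\theta\in S_m$ and $\epsilon=\Pr_\theta(\hat m\ne m)$, then*
$$\begin{aligned}\Pr_\theta(E^c)\le{}&\epsilon+\sqrt\epsilon\,e^{2C^2J^2/r_0}+e^{-\gamma r_0/22}\\&+\Pr_\theta\big(\|\delta^\circ-P_my\|_A>\gamma\sqrt{t_0}/50\big)+\Pr_\theta\big(\min_{l\in\mathcal N}q_l(y)>Kt_0\big).\end{aligned}$$

Part (i) needs no continuity or accuracy of the selector. It rests on a volume argument. The maps $F_m$ expand volume, yet they send the accepted regions of different models into disjoint sets. This forces the noise to be aligned with the discarded residual, except on an event of small probability.

**Corollary 2 (No additional signal strength).** *Let Assumption 1 hold, let $r_0\to\infty$, and suppose that $(\hat m,\delta^\circ)$ has the oracle property on $\Theta_n$. Assume either*
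$$\text{(A)}\quad\log|\mathcal M|=O(r_0^{3/2})\qquad\text{or}\qquad\text{(B)}\quad\log\Big(2+\sup_{\theta\in\Theta_n}\frac{\|\theta\|_A^2}{t_0}\Big)=O(r_0^{1/2}).$$
*Then there are minimax estimators $\delta^*$ with the oracle property on $\Theta_n$ such that $\sup_{\theta\in\Theta_n}\Pr_\theta(\delta^*\ne\delta^\circ)\to0$.*

Under (B), the family $\mathcal N$ contains only the subspace $\{0\}$. The computation then consists of two runs of the original procedure and one James–Stein step. Under (A), the coefficients may be arbitrarily large. In both cases, the risk bound holds on the whole parameter space.

**Example 3 (Prediction).** Let $X$ have full column rank $p\to\infty$, and consider all subsets of size at most $(1-\gamma)p$. Then $r_0=p$ and $|\mathcal M|\le2^p$, so (A) holds however ill-conditioned $X$ is. If any selector is consistent on $\Theta_n$, then a minimax estimator equals oracle least squares with probability tending to one on $\Theta_n$. The same holds for singular designs of rank $d\to\infty$, with subsets of size at most $(1-\gamma)d$ and $\log p=O(\sqrt d)$.

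### 4.2 Sharpness of the growth condition

**Theorem 3 (The exponent $3/2$ is optimal).** *Let $d\to\infty$ and $(\log p)/d^{3/2}\to\infty$. Take $n=d$, $\sigma=1$ and prediction loss. There are designs with columns $x_1,\dots,x_p$ and one-variable models $S_j=\operatorname{span}(x_j)$ such that:*

(i) *some estimator has the oracle property at $\theta=x_j$, uniformly in $j$;*

(ii) *every sequence of minimax estimators satisfies $p^{-1}\sum_j\Pr_{x_j}(\delta\in S_j)\to0$.*

**Remark 2 (Scope).** Our results assume Gaussian errors and concern the specified quadratic loss. They do not give uniform risk bounds for individual coefficients, nor uniformly valid oracle confidence intervals.

# Supplementary Material

## A Supporting results

We use three published facts.

**(F1)** (Stein, 1981.) If $g$ is bounded and Lipschitz, then $R(\theta,y-g)=t_0-\mathbb E_\theta\Delta(g)$, where $\Delta(g)=2\operatorname{div}(Ag)-\|g\|_A^2$.

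**(F2)** (Gaussian concentration.) If $f$ is $L$-Lipschitz, then each of the events $\pm(f(z)-\mathbb Ef(z))\ge x$ has probability at most $e^{-x^2/(2L^2)}$ for $x\ge0$.

**(F3)** (Latała and Oleszkiewicz, 1999.) Let $\mu$ be a centered Gaussian vector and $\xi\sim N(0,1)$. If $\Pr(\|\mu\|_A\le s)=\Pr(|\xi|\le s')$, then $\Pr(\|\mu\|_A\le xs)\le\Pr(|\xi|\le xs')$ for $0\le x\le1$.

We write $\langle u,v\rangle_A=u'Av$, and $\phi$ for the standard Gaussian density. Derivatives are taken almost everywhere. Since $B_m=B_mN_m=N_mB_m$, we have $\operatorname{div}(AN_my)=t_m$ and
$$\|N_my\|_A^2=q_m,\qquad \langle B_my,N_my\rangle_A\le b_mq_m,\qquad\|B_my\|_A\le b_m\sqrt{q_m}. \tag{A.1}$$
Also $t_m\le t_0$ and $b_m\le b_0$, and $\sqrt{q_m}$ is $\sqrt{b_m}$-Lipschitz.

**Lemma A.1.** *Inequality (1) holds, and $\Pr(q_m(z)>\frac32t_m)\le e^{-r_m/22}$.*

*Proof.* Drop the index $m$. Apply the convexity of $x\mapsto-\log(1-2\lambda x)$ on $[0,b]$ to the eigenvalues of $B$. This gives
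$$\lambda t\le\Lambda(\lambda)\le-\tfrac r2\log(1-2\lambda b).$$
The first inequality yields $I\le r/2$. The second, at $\lambda=1/(4b)$, yields the lower bound in (1). Chernoff's inequality at $\lambda=1/(6b)$ gives the tail bound, since $\frac14-\frac12\log\frac32>\frac1{22}$. ∎

**Lemma A.2.** *Let $g_l$ and $\omega_l>0$ be locally Lipschitz. Put $\pi_l=\omega_l/\sum_j\omega_j$ and $\bar g=\sum_l\pi_lg_l$. Then*
$$\operatorname{div}(A\bar g)\ge\sum_l\pi_l\operatorname{div}(Ag_l)-\Big(\sum_l\pi_l\|\nabla\log\omega_l\|_A^2\Big)^{1/2}\Big(\sum_l\pi_l\|g_l\|_A^2\Big)^{1/2}.$$

*Proof.* Differentiating the weights contributes the term $\sum_l\pi_l\langle\nabla\log\omega_l-\sum_j\pi_j\nabla\log\omega_j,\,g_l\rangle_A$. Apply Cauchy–Schwarz, and bound the variance by the second moment. ∎

## B Proofs of the results in Section 3

### Proof of Proposition 1

*Step 1: one model.* We have $\|g_m\|_A^2=h_m^2q_m\le h_mc_m\le2s_m$. Where $q_m<c_m$, we have $\Delta(g_m)=2t_m-q_m\ge at_m$. Where $q_m>c_m$, we have $\nabla\log h_m=-2B_my/q_m$, so (A.1) gives
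$$\Delta(g_m)\ge h_m(2t_m-4b_m-c_m)=as_m .$$
In the latter region $h_m\ge t_m/q_m$. Hence, in both regions,
$$\Delta(g_m)\ge as_m,\qquad\|\nabla\log h_m\|_A\le2\sqrt{s_m}/r_m. \tag{B.1}$$

*Step 2: averaging.* Put $\bar s=\sum_m\pi_ms_m$ and $\omega_m=w_mh_m^{\nu r_m}$. Then $\|\nabla\log\omega_m\|_A\le2\nu\sqrt{s_m}$. Lemma A.2 and the convexity of $\|\cdot\|_A^2$ give
$$\Delta(\bar g)\ge(a-4\sqrt2\,\nu)\bar s\ge0.64\,a\bar s .$$

*Step 3: rounding.* On $\{\rho_m\le2\}$,
$$1-\pi_m\le\frac{as_m}{32t_0}\le\frac1{64}.$$
These sets are therefore disjoint, and on each of them $\frac{63}{64}s_m\le\bar s\le\frac{65}{64}s_m$. Since $\rho_m$ is a constant multiple of $\sum_{l\ne m}\omega_l/(h_m\omega_m)$, (B.1) gives
$$\|\nabla\chi_m\|_A\le2\big(\tfrac14+4\nu\big)\sqrt{t_0}\le\tfrac34\sqrt{t_0}.$$
Moreover,
$$\|g_m-\bar g\|_A\le2\sqrt{2t_0}\,(1-\pi_m)\le0.09\,as_m/\sqrt{t_0}.$$
On $\{\rho_m\le2\}$ we thus obtain
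$$\Delta(g)\ge\chi_m\Delta(g_m)+(1-\chi_m)\Delta(\bar g)+2\langle\nabla\chi_m,g_m-\bar g\rangle_A\ge(0.63-0.14)\,as_m .$$
Off these sets, $g=\bar g$. Consequently,
$$\Delta(g)\ge a\bar s/3>0,\qquad\|g\|_A^2\le2.1\,\bar s. \tag{B.2}$$
The functions $g_m$, $\pi_m$ and $\chi_m$ are bounded and Lipschitz, so (F1) gives $R(\theta,\delta)<t_0$.

*Step 4: selection.* Let $\theta\in S_m$. Chernoff's inequality, together with $\lambda<1/(2b_m)$, gives
$$\Pr_\theta(q_m>c_m)\le\exp\Big(-I_m+\frac{2t_m-c_m}{2b_m}\Big)=e^{-I_m+ar_m/2+2}.$$
On $\{q_m\le c_m\}$,
$$\rho_m=\frac{64t_0}{at_m}\sum_{l\ne m}\frac{w_l}{w_m}h_l^{\nu r_l}. \tag{B.3}$$
Put $u=q_l(\theta)/t_l$, and suppose $u\ge16$. If $q_l(z)\le q_l(\theta)/4$, then $h_l\le8/u$. By (F2), the complementary event has probability at most $e^{-ur_l/32}\le(16/u)^{\nu r_l}$. Hence $\mathbb Eh_l^{\nu r_l}\le2\min\{1,16/u\}^{\nu r_l}$. This bound is trivial when $u<16$. Markov's inequality applied to (B.3) proves (3). ∎

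### Proof of Theorem 1

**Part (i).** By (1), the bound is trivial when $r_m<8$. If no model has $r_m\ge8$, take $\delta=y$. Otherwise apply Proposition 1 to the models with $r_m\ge8$, using $w_l=\kappa^{\dim S_l}$ for some $\kappa\in(0,1)$.

If $S_l\supsetneq S_m$, then $w_l/w_m\le\kappa$. If $S_l\not\supseteq S_m$ and $\theta\in\Theta_m(D)$, then $q_l(\theta)\ge\lambda_{\min}(A)D^2$. Choose $\kappa$ small, and then $D$ large, so that the second term in (3) is at most $e^{-d}$ for every $m$. Since $I_m\le d/2$, the claim follows.

**Part (ii).** Drop the index $m$, and recall that $\nu=a/16\le1/32$. Let
$$G=\{\|\delta-Py\|_A\le\nu\sqrt t\},\qquad\epsilon=\sup_{\theta\in\Theta(D)}\Pr_\theta(G^c).$$
The argument is a constrained risk inequality in the spirit of Brown and Low (1996), with a Gaussian mixture as the alternative.

*Step 1: reduction to a test.* Fix $\epsilon'>0$. For fixed $\mu\in S^\perp$, let $\theta=u+\mu$, where $u\sim N(u_0,\tau^2P)$ and $u_0\in S$. The posterior covariance of $\theta$ is $\tau^2P/(1+\tau^2)$. Its posterior mean is $Py+\mu-\xi$, where $\xi=(Py-u_0)/(1+\tau^2)$. Since $\operatorname{tr}(AP)=t_0-t$, minimaxity gives
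$$\mathbb E\|\delta-Py-\mu+\xi\|_A^2\le t+\frac{t_0}{1+\tau^2}.$$
Also $\mathbb E\|\xi\|_A^2\le t_0/(1+\tau^2)$. We can therefore fix $\tau$, independently of $u_0$ and $\mu$, such that
$$\mathbb E\|\delta-Py-\mu\|_A^2\le(1+\nu)^2t. \tag{B.4}$$
Next choose $u_0$ such that $\Pr(u\notin\Theta(D))\le\epsilon'$. A large multiple of a vector in $S$ that lies in none of the subspaces $S_l\not\supseteq S$ will do.

Let $\psi(v)=\Pr(G^c\mid Ny=v)$. This function does not depend on $\mu$, because $Py$ is independent of $Ny=\mu+Nz$ and its law is free of $\mu$. On $G$ we have $\|\delta-Py-\mu\|_A\ge\|\mu\|_A-\nu\sqrt t$. By (B.4) and Markov's inequality,
$$\mathbb E\psi(Nz)\le\epsilon+\epsilon',\qquad\mathbb E\psi(\mu+Nz)\ge\frac\nu2\quad\text{if }\|\mu\|_A\ge(1+3\nu)\sqrt t. \tag{B.5}$$

*Step 2: a bound for every $r$.* Let $\mu$ be a leading eigenvector of $B$ with $\|\mu\|_A^2=4t$, so that $\|\mu\|_2^2=4r$. The likelihood ratio of $\mu+Nz$ to $Nz$ has second moment $e^{4r}$. Cauchy–Schwarz and (B.5) give $\epsilon+\epsilon'\ge\nu^2e^{-4r}/4$.

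*Step 3: a bound for $r\ge32/\nu^3$.* For $0<\lambda<1/(2b)$, draw $\mu\sim N(0,(I-2\lambda B)^{-1}-I)$. The vector $v=\mu+Nz$ then has density $\exp(\lambda v'Bv-\Lambda(\lambda))$ with respect to the law of $Nz$.

As $\lambda$ increases, $\Pr(\|\mu\|_A\le(1+4\nu)\sqrt t)$ moves continuously from $1$ to $0$. Choose $\lambda$ so that it equals $1/2$. Apply (F3) with $s'=\Phi^{-1}(3/4)$ and $x=(1+3\nu)/(1+4\nu)$. This gives
$$\Pr\big((1+3\nu)\sqrt t\le\|\mu\|_A\le(1+4\nu)\sqrt t\big)\ge2s'\phi(s')(1-x)\ge\nu/3 .$$
Conditionally on such a $\mu$, the variable $v'Bv$ has mean at most $(2+9\nu)t$. Its variance is $2\operatorname{tr}B^2+4\mu'B^2\mu\le8bt$. By Chebyshev's inequality, it exceeds $(2+10\nu)t$ with probability at most $8/(\nu^2r)\le\nu/4$. Together with (B.5), this yields
$$\mathbb E\big[\psi(v)\mathbf 1\{v'Bv\le(2+10\nu)t\}\big]\ge\nu^2/12 .$$
Changing measure, we obtain
$$\epsilon+\epsilon'\ge\frac{\nu^2}{12}e^{-\lambda(2+10\nu)t+\Lambda(\lambda)}\ge\frac{\nu^2}{12}e^{-I-5\nu r}.$$
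Let $\epsilon'\downarrow0$. Steps 2 and 3 prove the claim with $c_a=(\nu^2/12)e^{-128/\nu^3}$. ∎

### Proof of Corollary 1

If $r_{m_n}$ is bounded along a subsequence, then (1) and Theorem 1(ii) contradict Definition 1(b). For the converse, use Theorem 1(i) with $a=1/(n+1)$. By (1), the error probability is at most $e^{-(1-o(1))I_{m_n}}$ whenever $r_{m_n}\to\infty$. Theorem 1(ii), with $a$ fixed and arbitrarily small, gives the matching lower bound. ∎

### Proof of Proposition 2

Put $f=n-d$ and $V=\hat\sigma/\sigma$. Then $fV^2\sim\chi^2_f$, independently of $y$. Rescaling $A$ does not change $g$, so the estimator is $y-Vg(y/V)$. Conditioning on $V$, and using (F1) and (B.2), we get
$$t_0-R\ge\mathbb E\Big[\bar s(y/V)\big(\tfrac16-2.1(V^2-1)_+\big)\Big].$$
The derivative of $\log h_l(y/V)$ with respect to $\log V$ lies in $[0,2]$. Hence $V^{-\alpha}\bar s(y/V)$ is nonincreasing in $V$ for $\alpha=2+d/16$. Tilting the law of $V$ by $V^\alpha$ makes $fV^2$ a $\chi^2_{f+\alpha}$ variable. Chebyshev's association inequality under the tilted law gives
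$$\mathbb E\big[\bar s(y/V)(V^2-1)_+\big]\le\frac{\alpha+\sqrt{2(f+\alpha)}}{f}\,\mathbb E\bar s(y/V)\le0.075\,\mathbb E\bar s(y/V).$$
Since $2.1\times0.075<1/6$, we have $R<t_0$.

Necessity in Corollary 1 is inherited from the case of known $\sigma$. For sufficiency, $r_m\to\infty$ implies $f\to\infty$. Under $\theta\in S_m$, both $V$ and $q_m(y)/t_m$ tend to $1$ in probability, while $c_m/t_m\to3/2$. Thus $q_m(y/V)\le c_m$ with probability tending to one.

Now evaluate (B.3) at $y/V$, with the models and weights used for Theorem 1(i). Choose $\kappa$ so that the models containing $S_m$ contribute at most $1/2$. For every other model, $h_l(y/V)\le2V^2t_l/q_l(y)$. For large $D$, these models contribute at most $1/2$ with probability at least $1-1/n$, uniformly on $\Theta_m(D)$. Hence $\delta=P_my$ and $\hat m=m$ with probability tending to one. ∎

## C Proofs of the results in Section 4

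### Proof of Theorem 2

Any auxiliary randomness is held fixed across the two runs of the selector. We condition on it; part (ii) then follows unconditionally by Jensen's inequality. Put $x=\eta b_0=CJ/r_0\le1/20$. Since $J\ge\log2$, taking $C$ large ensures $r_0\ge8/\gamma$.

*Step 1: the risk of $\delta^f$.* Let $g_l=u_lN_ly$, $\bar g=\sum_l\tilde\pi_lg_l$ and $\bar u=\sum_l\tilde\pi_lu_l$. By (A.1),
$$\|g_l\|_A^2\le t_0u_l,\qquad\operatorname{div}(Ag_l)\ge u_l(t_l-2b_0),\qquad\big\|\nabla\log u_l^{\gamma r_0/8}\big\|_A\le\tfrac\gamma4\sqrt{t_0u_l}.$$
Lemma A.2 gives $\operatorname{div}(A\bar g)\ge\gamma t_0\bar u/2$. By (F1),
$$R(\theta,\delta^f)\le t_0-\frac{\gamma^2}{48}\,t_0\,\mathbb E\bar u. \tag{C.1}$$
Put $k=\gamma r_0/8$. The power mean inequality gives
$$\bar u=\frac{\sum_lu_l^{k+1}}{\sum_lu_l^k}\ge\Big(\frac1{|\mathcal N|}\sum_lu_l^k\Big)^{1/k}\ge|\mathcal N|^{-1/k}\max_lu_l. \tag{C.2}$$

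*Step 2: the volume argument.* Let $E_m=E\cap\{\hat m=m\}$. By (4), $F_mE_m\subseteq\{\hat m=m\}$, so these images are disjoint. Also
$$\log\det F_m=\log\det(I+\eta B_m)\ge\eta t_m(1-x/2).$$
On $E_m$, write $v=N_my$, so that $\|Av\|_2^2\le\frac32b_0t_m$. A change of variables gives
$$\begin{aligned}1&\ge\sum_m\int_{F_mE_m}\phi(y'-\theta)\,dy'\\&=\sum_m\mathbb E\Big[\mathbf 1_{E_m}\det F_m\;e^{-\eta\langle z,v\rangle_A-\eta^2\|Av\|_2^2/2}\Big]\\&\ge\sum_m\mathbb E\Big[\mathbf 1_{E_m}e^{\eta(15t_m/16-\langle z,v\rangle_A)}\Big].\end{aligned}$$
Let $H$ be the part of $E$ on which $\langle z,v\rangle_A<\frac78t_{\hat m}$ or $\|z\|_A>2\sqrt{t_0}$. The last display, the bound $\eta t_m\ge\gamma CJ$ and (F2) imply
$$\zeta:=\Pr_\theta(H)\le e^{-\gamma CJ/16}+e^{-r_0/2}\le2e^{-\gamma CJ/16}. \tag{C.3}$$

*Step 3: comparison of losses.* On $E_m\setminus H$,
$$\|P_my-\theta\|_A^2=\|z\|_A^2-2\langle z,v\rangle_A+q_m\le\|z\|_A^2-\gamma t_0/4 .$$
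In particular $\|P_my-\theta\|_A\le2\sqrt{t_0}$. By (4), replacing $P_my$ with $\delta^\circ$ adds at most $\gamma t_0/12$ to the loss. Since $\|\bar g\|_A\le\sqrt{t_0}$, it follows that on $E\setminus H$,
$$\|\delta^\circ-\theta\|_A^2\le\|z\|_A^2-\gamma t_0/6\le\|\delta^f-\theta\|_A^2 .$$
On $H$, we have $\|\delta^\circ-y\|_A\le1.25\sqrt{t_0}$. The loss of $\delta^\circ$ there exceeds that of $\delta^f$ by at most $2.6\sqrt{t_0}\|z\|_A+1.6t_0$. Cauchy–Schwarz gives
$$R(\theta,\delta^*)\le R(\theta,\delta^f)+5t_0\sqrt\zeta. \tag{C.4}$$

*Step 4: the gain exceeds the cost.* If $\zeta=0$, part (i) follows from (C.1) and (C.4). Otherwise let $f=\min_{l\in\mathcal N}\sqrt{q_l}$, which is $\sqrt{b_0}$-Lipschitz. By (4), $f\le\sqrt{Kt_0}$ on $H$. Therefore (F2) gives
$$\mathbb Ef\le\sqrt{Kt_0}+\sqrt{2b_0\log(1/\zeta)}.$$
With probability at least $1/2$ we have $f\le2\mathbb Ef$, and then $\max_lu_l\ge1/(9K\log(e/\zeta))$. By (C.2),
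$$\mathbb E\bar u\ge\frac{e^{-8J/\gamma}}{18\log(e/\zeta)} .$$
Combining this with (C.1) and (C.4), we obtain
$$\frac{R(\theta,\delta^*)-t_0}{t_0}\le5\sqrt\zeta-\frac{\gamma^2e^{-8J/\gamma}}{864\log(e/\zeta)} .$$
By (C.3), $\sqrt\zeta\log(e/\zeta)\le2\zeta^{1/4}\le3e^{-\gamma CJ/64}$. Since $J\ge\log2$, the right side of the last display is negative once $C$ exceeds a constant depending only on $\gamma$. This proves (i).

*Step 5: acceptance.* Let $\theta\in S_m$. Then $F_my\sim N(\theta,I+M)$, where
$$M=\eta(AN_m+N_mA)+\eta^2AN_mA,\qquad\|M\|_{\rm op}\le0.11,\qquad\|M\|_F\le2.05\,x\sqrt{r_0}.$$
The likelihood ratio of this law to $N(\theta,I)$ has second moment
$$\det(I-M^2)^{-1/2}\le e^{0.51\|M\|_F^2}\le e^{4x^2r_0}.$$
By Cauchy–Schwarz, $\Pr_\theta(\hat m(F_my)\ne m)\le\sqrt\epsilon\,e^{2C^2J^2/r_0}$. Lemma A.1 and $r_m\ge\gamma r_0$ control the second condition in (4). A union bound proves (ii). ∎

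### Proof of Corollary 2

Under (A), take $\mathcal N=\mathcal M$ and $K=2$. The last probability in Theorem 2(ii) is then at most $\Pr_\theta(q_m>\frac32t_m)$, which tends to zero.

Under (B), let $\mathcal N$ contain only $\{0\}$, and take $K=e^{\sqrt{r_0}}\big(2+\sup_{\Theta_n}\|\theta\|_A^2/t_0\big)$. The same probability tends to zero by Markov's inequality.

In both cases $J=O(\sqrt{r_0})$. Theorem 2 therefore applies for large $n$ and gives $\Pr_\theta(E^c)\to0$ uniformly on $\Theta_n$. For the remaining values of $n$, use least squares. ∎

### Proof of Theorem 3

Here $A=I_d$. The construction adapts threshold decoding (Feinstein, 1954). The converse uses the change of measure behind the channel coding bound of Polyanskiy, Poor and Verdú (2010).

Put $\kappa=(\log p)/d$, so that $\kappa/\sqrt d\to\infty$. Let $L=\log(2p)+\kappa$, and define $\tau$ by $\frac d2\log(1+\tau^2)=L$. Let $Q=N(0,(1+\tau^2)I_d)$ have density $f_Q$, and define
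$$i(x,y)=\log\frac{\phi(y-x)}{f_Q(y)}=L+\frac{\|y\|_2^2}{2(1+\tau^2)}-\frac{\|y-x\|_2^2}2 .$$

*Part (i).* Draw $x_1,\dots,x_{2p}$ independently from $N(0,\tau^2I_d)$. Define the disjoint sets
$$G_j=\{y:\ |i(x_j,y)-L|\le\kappa/2,\ \ i(x_l,y)<L-\kappa/2\text{ for all }l\ne j\}.$$
For $y=x_j+z$, the variable $i(x_j,y)$ has mean $L$ and variance at most $2d$. For $l\ne j$, we have $\mathbb Ee^{i(x_l,y)}=1$. Chebyshev's and Markov's inequalities give
$$\mathbb E\Pr_{x_j}(G_j^c)\le\epsilon:=8d/\kappa^2+e^{-\kappa/2}\to0 .$$
Choose a realization in general position for which the average of these probabilities is at most $\epsilon$. Keep the best $p$ vectors as the columns of the design. Each of them satisfies $\Pr_{x_j}(G_j^c)\le2\epsilon$. The estimator that selects $j$ and returns $P_jy$ on $G_j$ proves (i).

*Part (ii).* Let $\delta$ be minimax. Under the prior $N(0,\tau^2I_d)$, the Bayes rule is $\tau^2y/(1+\tau^2)$ and its Bayes risk is $d-d/(1+\tau^2)$. Both $\delta$ and $y$ are therefore within squared $L^2(Q)$ distance $d/(1+\tau^2)$ of this rule. Hence
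$$\mathbb E_Q\|\delta-y\|_2^2\le\frac{4d}{1+\tau^2}\le4de^{-2\kappa}.$$
The event $H=\{\|\delta-y\|_2^2\ge d/2\}$ thus has $Q(H)\le8e^{-2\kappa}$. On $G_j$, we have $\phi(y-x_j)\le2p\,e^{3\kappa/2}f_Q(y)$. Since the $G_j$ are disjoint,
$$\frac1p\sum_j\Pr_{x_j}(G_j\cap H)\le16e^{-\kappa/2}\to0 .$$
Finally, under $\theta=x_j$, the event $\delta\in S_j$ implies $\|\delta-y\|_2^2\ge\|N_jz\|_2^2$. Therefore
$$\frac1p\sum_j\Pr_{x_j}(\delta\in S_j)\le2\epsilon+16e^{-\kappa/2}+\Pr(\chi^2_{d-1}<d/2)\to0 .\qquad∎$$
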